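\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bd}{\noindent{\sc Proof}.\ \ }
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\rot}{{\rm rot}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth attractor-repellor maps]
{Smooth attractor-repellor maps of $S^2$ with prescribed rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

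\begin{abstract}
Any two real numbers are the prime end rotation numbers of a nontrivial
attractor-repellor map of $S^2$ which is of class $C^\infty$ and has no other
rotation number. When both numbers are irrational, the source and the sink are
the only periodic points. This yields $C^\infty$ counterexamples to Harrison's
loxodromic mapping conjecture, with every irrational rotation number.
\end{abstract}

\maketitle

\section{Introduction}

A fixed point of a homeomorphism $h$ of $S^2$ is an {\em attractor} if it equals
$\bigcap_{i\geq0}h^i(V)$ for an open disk $V$ with $h(\Cl(V))\subset V$. Its
{\em basin} is the invariant open disk $\bigcup_{i\geq0}h^{-i}(V)$. A
{\em repellor} is an attractor of $h^{-1}$. We fix two points $\pm\infty$ of
$S^2$ and study the following class, named by Matsumoto \cite{M}.

\begin{definition}
The set $\HH$ of {\em nontrivial attractor-repellor maps} consists of the
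orientation preserving homeomorphisms $h$ of $S^2$ such that
\begin{enumerate}
\item $\infty$ is a repellor and $-\infty$ an attractor, with basins $W_\infty$
and $W_{-\infty}$;
\item the two basins meet;
\item the two basins do not cover $S^2$.
\end{enumerate}
\end{definition}

We write $S^2\setminus\{\pm\infty\}$ as $\AAA=S^1\times\R$, where $S^1=\R/\Z$,
with coordinates $(x,y)$. Let $\pi:\R^2\to\AAA$ be the universal covering and
$T(x,y)=(x+1,y)$. The rotation $(x,y)\mapsto(x+a,y)$ is denoted by $R_a$, and so
is the corresponding rotation of $S^1$.

A lift $\tilde h$ of $h\vert_\AAA$ extends to the universal covering of the
circle of prime ends of each basin. The translation numbers of these two
extensions are the {\em prime end rotation numbers} $\rot(\tilde h,\infty)$ and
$\rot(\tilde h,-\infty)$.

If one of them is rational, then $h$ has a periodic point in $\AAA$
(\cite{OR}; see also \cite[Theorem 1.5]{M}). The irrational case is studied in
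\cite{HOR}. Theorem 1.2 of \cite{M} says that every pair of real numbers occurs
for some homeomorphism in $\HH$. To realize an irrational number, that
construction uses a skew product over a Denjoy homeomorphism of $S^1$, so it can
never be of class $C^2$. We show that neither smoothness nor arithmetic is an
obstruction.

\begin{theorem}\label{main}
For all real numbers $\alpha$ and $\beta$ there are a $C^\infty$ diffeomorphism
$h\in\HH$ of $S^2$ and a lift $\tilde h$ with the following properties.
\begin{enumerate}
\item $\rot(\tilde h,\infty)=\alpha$ and $\rot(\tilde h,-\infty)=\beta$.
\item The fixed points $\pm\infty$ are hyperbolic.
\item The nonwandering points of $h$ in $\AAA$ lie in two disjoint nonempty
compact invariant sets $\Lambda_\infty$ and $\Lambda_{-\infty}$. The quantity
$x(\tilde h^n(z))-x(z)-n\alpha$ is bounded for $z\in\pi^{-1}(\Lambda_\infty)$
and $n\in\Z$. The same holds for $\Lambda_{-\infty}$ and $\beta$.
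\end{enumerate}
\end{theorem}

By (3), the rotation numbers of the ergodic probability measures on $\AAA$ are
exactly $\alpha$ and $\beta$. Together with the result of \cite{OR}, this
determines the pairs which occur without periodic points.

\begin{corollary}
Let $0\leq r\leq\infty$. A pair $(\alpha,\beta)$ is the pair of prime end
rotation numbers of a $C^r$ map in $\HH$ without periodic points in $\AAA$ if
and only if $\alpha$ and $\beta$ are both irrational.
\end{corollary}

Maps in $\HH$ without periodic points in $\AAA$ also arise from the Seifert
conjecture. Schweitzer's counterexample \cite{S} is of class $C^1$, and Harrison
\cite{H} reached $C^{2+\delta}$ by constructing such a map. Her
{\em loxodromic mapping conjecture} asserts that none exists in class $C^3$.
Precisely, suppose that a $C^r$ diffeomorphism of $S^2$, $r\geq3$, has just two
periodic points, a source and a sink, and that some orbit connects them. Then
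it should be topologically conjugate to the North-South map. Harrison and Pugh
\cite{HP} proved this for diffeomorphisms that embed in flows. The general
statement is recorded as a conjecture in \cite[Conjecture 4.1]{BR}. Taking
$\alpha=\beta$ irrational in Theorem \ref{main}, we obtain the following.

\begin{corollary}
The loxodromic mapping conjecture is false, even in class $C^\infty$. There are
counterexamples with any prescribed irrational rotation number.
\end{corollary}

Some smooth examples of Denjoy type in dimension two are known. Knill's minimal
set \cite{K} is accumulated by periodic orbits, and Hall's circle \cite{Ha2} is
an attractor, so that no orbit crosses it. See also \cite{W} for
nondifferentiable irrational invariant graphs of smooth twist maps. What we need
is an invariant continuum without periodic points, with a wandering arc through
which orbits can be pushed, together with control of all the dynamics on both
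sides. It is provided by our second theorem.

\begin{theorem}\label{core}
For every irrational $\alpha$ there are a $C^\infty$ diffeomorphism $F$ of
$\AAA$, a continuous map $(\Theta,Y):\AAA\to\AAA$ and a strip
$S=\{\abs{x}\leq a\}$, $a>0$, with the following properties. Put
$\Sigma=\{Y=0\}$.
\begin{enumerate}
\item There are lifts $\tilde F$ and $\tilde\Theta$ such that
$\tilde F=R_\alpha$ and $(\tilde\Theta,Y)=\id$ on $\{\abs{y}\geq1\}$.
\item $Y\circ F=Y$, and $(\Theta,Y)$ is a $C^\infty$ diffeomorphism from
$\AAA\setminus\Sigma$ onto $\{y\neq0\}$.
\item $\tilde\Theta\circ\tilde F=\tilde\Theta+\alpha$ on $\pi^{-1}(\Sigma)$.
\item $Y=y$ on $S$, and $\Theta=0$ on $S\cap\Sigma$.
\end{enumerate}
\end{theorem}

The map $F$ is a limit of maps which are conjugate to $R_\alpha$ on narrower and
narrower annuli, as in the method of Anosov and Katok \cite{AK}. That method
draws its small quantities from a Liouville condition on $\alpha$. Here they
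come from the previous conjugacy. It contracts the annulus so strongly at a few
places that a tiny perturbation there has an effect of size one in the new
coordinates. We use many such perturbations to produce the next conjugacy, with
a still stronger contraction.

Two ingredients are taken from earlier work. Amplifying a small flow by
conjugating it with a flow that rescales its generator, and realizing a map by a
slow passage, are devices of Berger, Gourmelon and Helfter \cite{BGH}. Keeping
an interval wandering for longer and longer times, by perturbing where the
dynamics contracts it, goes back to Hall \cite{Ha1}. Our method uses compact
supports and does not preserve area. We leave open whether Theorem \ref{main}
holds in the real analytic category.

In Section 2 we deduce Theorem \ref{main} from Theorem \ref{core}. Section 3
introduces the perturbations, Section 4 contains the inductive step, and
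Section 5 proves convergence.

\section{Prime end rotation numbers}

\noindent{\bf 2.1.} We first treat a single number $\alpha$. If it is
irrational, take $F,\Theta,Y,S$ from Theorem \ref{core}. Let $\psi\geq0$ be a
smooth function supported in the interior of $S\cap\{\abs{y}\leq1\}$, with
$\psi(0,0)>0$. If $\alpha$ is rational, take $F=R_\alpha$ and $(\Theta,Y)=\id$.
Let $\psi\geq0$ be supported in $\{\abs{y}<1\}$, its zeros on $\Sigma=\{y=0\}$
being exactly the $R_\alpha$-orbit of the origin. In both cases (1)--(3) of
Theorem \ref{core} hold, and $Y=y$ near the support of $\psi$.

Choose smooth functions $e_i(y)\geq0$ as follows. The function $e_0$ is $0$ for
$\abs{y}\leq1$ and $1$ for $\abs{y}\geq2$. For $i\geq1$, $e_i$ has compact
support in $\{0<\abs{y}<2\}$, and the sets $\{e_i>0\}$ cover this set. Pull back
$e_i(y)\partial_y$ by $(\Theta,Y)$ and extend it by zero to a smooth vector
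field $\xi_i$ on $\AAA$. If $c_i>0$ decreases fast enough, then
$$\xi=-\xi_0-\sum_{i\geq1}c_i\xi_i-\psi\,\partial_y$$
is of class $C^\infty$. It vanishes exactly on $\Sigma\cap\{\psi=0\}$, and $Y$
decreases strictly along its other trajectories. Let $D^s$ be its flow, and put
$$h_\alpha=D^1\circ F,\qquad
\Lambda_\alpha=\{z\mid Y(h_\alpha^n(z))=0\mbox{ for all }n\in\Z\}.$$

\begin{lemma}\label{block}
The diffeomorphism $h_\alpha$ has the following properties.
\begin{enumerate}
\item $h_\alpha(x,y)=(x+\alpha,y-1)$ for $\abs{y}\geq3$.
\item $Y\circ h_\alpha\leq Y$, with strict inequality off $\Sigma$. Points with
$Y>0$ tend to $\infty$ in the past, and points with $Y<0$ tend to $-\infty$ in
the future.
\item Some orbit runs from $\infty$ to $-\infty$.
\item $\tilde\Theta\circ\tilde h_\alpha=\tilde\Theta+\alpha$ on
$\pi^{-1}(\Lambda_\alpha)$, and $\Lambda_\alpha$ meets both $\Cl\{Y>0\}$ and
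$\Cl\{Y<0\}$.
\end{enumerate}
\end{lemma}

\bd Assertion (1) and the inequalities in (2) follow from the construction.
Suppose $Y(z)>0$ and the increasing sequence $Y(h_\alpha^{-n}(z))$ is bounded.
Since $Y$ is proper, the backward orbit has a limit point $z'$, and
$Y(h_\alpha(z'))=Y(z')>0$. This is impossible. The case $Y<0$ is similar.

For (3), take $o\in\Sigma$ with $\psi(o)>0$ and $z=F^{-1}(D^{-1/2}(o))$. Then
$Y(z)>0>Y(h_\alpha(z))$.

If $z\in\Lambda_\alpha$, then $F(z)$ is a zero of $\xi$. This gives the identity
in (4). For rational $\alpha$, the origin lies in $\Lambda_\alpha$ and in both
closures. For irrational $\alpha$, fix $\theta\in S^1\setminus\Z\alpha$. Let $z$
be a limit point of $(\Theta,Y)^{-1}(\theta,y)$ as $y\to0$ from either side.
Then $z\in\Sigma$ and $\Theta(z)=\theta$. By (3) and (4) of Theorem \ref{core},
the $F$-orbit of $z$ misses $S$. Hence it consists of zeros of $\xi$, and
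$z\in\Lambda_\alpha$. \qed

\para{2.2.} As in \cite{M}, we now put one such map on top of another. Choose a
smooth function $\varrho$ with $\varrho(y)=\alpha$ for $y\geq-4$ and
$\varrho(y)=\beta$ for $y\leq-5$. Let $h'$ be $h_\alpha$ on $\{y\geq-3\}$ and
$(x+\varrho(y),y-1)$ on $\{y\leq-3\}$.

Take a point $z'$ with $y(z')\leq-10$ on an orbit of $h'$ running from $\infty$
to $-\infty$. Take a point $z''$ with $y(z'')\geq4$ on such an orbit of
$h_\beta$. Let $\Delta$ be the translation of $\AAA$ sending $z''$ to $z'$. It
lowers heights by some $y_1\geq14$. Define
$$h=h'\ \mbox{ on }\{y\geq-6\},\qquad
h=\Delta h_\beta\Delta^{-1}\ \mbox{ on }\{y\leq-6\}.$$
In the coordinates $e^{\mp(y+2\pi ix)}$ at $\pm\infty$, the map $h$ is linear
and hyperbolic near these points. So it is a $C^\infty$ diffeomorphism of $S^2$.
The point $z'$ belongs to both basins. The compact invariant sets
$\Lambda_\infty=\Lambda_\alpha$ and $\Lambda_{-\infty}=\Delta(\Lambda_\beta)$
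meet neither basin. Thus $h\in\HH$.

The functions $Y$ of the two pieces, the lower one translated by $\Delta$, fit
together to a continuous function $Y$ with $Y\circ h\leq Y$. The inequality is
strict off the levels $0$ and $-y_1$. A point where it is strict is wandering,
and the nonwandering set is invariant. So the nonwandering points in $\AAA$ lie
in $\Lambda_\infty\cup\Lambda_{-\infty}$. Since $\tilde\Theta-x$ is bounded,
Lemma \ref{block} (4) gives Theorem \ref{main} (3).

\para{2.3.} It remains to compute the prime end rotation numbers. We do so at
$\infty$. The argument at $-\infty$ is the same with time reversed.

Put $U=W_\infty\setminus\{\infty\}$ and $V=\{Y>0\}$. Then
$h^{-1}(V)\subset V\subset U$. Choose $p\in\Lambda_\infty\cap\Cl(V)$, with a
lift $\tilde p$ whose first coordinate $x_0$ lies in $[0,1)$. Let $\sigma$ be
the maximal upper half of the vertical line through $p$ that is contained in
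$U$. It ends at a point of the frontier of $U$, so it lands at a prime end
(see \cite{Ma}).

Identify the union of $U$ and its circle of prime ends with
$S^1\times[0,\infty)$ in such a way that $\sigma$ becomes
$\{0\}\times(0,\infty)$. On the universal covering we get a first coordinate
$\hat x$ with $\hat x\circ T=\hat x+1$. We normalize it so that, in
$\pi^{-1}(U)$, the level $\hat x=k\in\Z$ is the lift of $\sigma$ in the line
$x=x_0+k$.

We claim that $\hat x-x$ is bounded on $\pi^{-1}(V)$. On $\{y>1\}$ it is bounded
by $2$, because these lifts cut $\{y>1\}$ into vertical strips. Any point of
$\pi^{-1}(V)$ can be joined to $\{y>1\}$ by a path in $\pi^{-1}(V)$ along which
$\tilde\Theta$ is constant. Along this path $x$ varies by at most
$2\sup\abs{\tilde\Theta-x}$. So the path meets a bounded number of lifts of
$\sigma$, and $\hat x$ varies by a bounded amount too. This proves the claim.

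Take $z_j\in\pi^{-1}(V)$ tending to $\tilde p$. By the claim, and since
$p\notin U$, a subsequence converges to a lifted prime end $\hat p$. For each
$n\geq0$ apply the claim to $\tilde h^{-n}(z_j)$ and let $j\to\infty$. We find
that $\hat x(\tilde h^{-n}(\hat p))-x(\tilde h^{-n}(\tilde p))$ is bounded
independently of $n$. As $p\in\Lambda_\infty$, it follows that
$\rot(\tilde h,\infty)=\alpha$. Theorem \ref{main} is thus reduced to Theorem
\ref{core}.

\section{Letters and words}

From now on $\alpha$ is irrational, $R=R_\alpha$ and $b=1/100$. A diffeomorphism
is {\em horizontal} if it preserves the second coordinate. We put
$\AAA_\eta=\{\abs{y}\leq\eta\}$, and $\exp(X)$ denotes the time one map of a
vector field $X$. All the maps of $\AAA$ below come with obvious lifts, and the
identities between them hold for these lifts.

\para{3.1.} Fix an odd increasing diffeomorphism $\tau:(-1,1)\to\R$ such that
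$\tau(v)=v$ for $\abs{v}\leq1/2$ and $\tau(v)=e^{e^{1/(1-v)}}$ near $v=1$. The
vector fields
$$X_0=\frac1{\tau'}\,\partial_v,\qquad
E_0=(\log b)\,\frac{\tau}{\tau'}\,\partial_v$$
are flat at $\pm1$, so they extend by zero to smooth vector fields on $\R$. They
are the pullbacks by $\tau$ of the generators of a translation and a homothety.

Let $X_j$ and $E_j$ be their images under $v\mapsto b^jv$. Let $g_j^s$ be the
flow of $E_j$, and $g_j=g_j^1$. All of these are supported in $[-b^j,b^j]$. For
$\abs{v}\leq b^j/2$ we have $X_j=b^j\partial_v$ and $g_j(v)=bv$. Moreover
\begin{equation}\label{relations}
(g_j)_*X_j=bX_j,\qquad g_1g_2g_1^{-1}=g_3 .
\end{equation}
We let them act on the second coordinate of the $(u,v)$-plane, and we put
$t(u,v)=(u+v,v)$.

Fix $\omega\in C_c^\infty(-1/10,1/10)$ with $0\leq\omega\leq1$ and $\omega=1$ on
$[-1/20,1/20]$. Fix also $\iota\in C_c^\infty(-1,1)$ with $\iota(u)=u$ on
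$[-1/2,1/2]$. An {\em amplitude} is one of the functions $c\,\omega(u)$,
$c\,u\,\omega(u)$, $c\,\iota(u)$ with $\abs{c}\leq2$. The amplitudes form a
bounded set in every $C^r$ norm.

\begin{definition}
A {\em type} is one of the five pairs
$$(\gamma,j)=(\id,0),\quad(g_1,0),\quad(g_2,0),\quad(t,0),\quad(\id,1).$$
A {\em letter} of type $(\gamma,j)$ is a map $\exp(\xi)$, where
$\xi=\gamma^*(\kappa(u)X_j)$ and $\kappa$ is an amplitude. We call $\xi$ its
{\em generator}. A {\em word} is a product of letters.
\end{definition}

Letters are supported in $Q=[-2,2]\times[-1,1]$. The inverse of a letter is a
letter of the same type. By (\ref{relations}), the generator of a letter of type
$(\gamma,j)$ satisfies
\begin{equation}\label{amplify}
(g_j^d\circ\gamma)_*\,\xi=b^d\,\kappa X_j\qquad(d\geq0).
\end{equation}
This identity is what will make our perturbations small.

\begin{lemma}\label{words}
Let $Q_0=[-1/20,1/20]\times[-b,b]$.
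\begin{enumerate}
\item For $i=1,2,3$ there is a word $\hat g_i$ equal to $g_i$ on $Q_0$. It has
two letters for $i=1,2$ and six letters for $i=3$.
\item If $\kappa$ is an amplitude supported in $(-1/10,1/10)$, then
$$M[\kappa](u,v)=\bigl(\exp(\kappa(v)X_1)(u),\,v\bigr)$$
is a word of five letters. Here $X_1$ is regarded as a vector field on the
$u$-line.
\item There is a horizontal word $H$ of six letters such that $H(u,v)=(bu,v)$
for $\abs{u}\leq b/2$ and $\abs{v}\leq b$.
\end{enumerate}
\end{lemma}

\bd Write $K[\kappa]=\exp(\kappa(u)X_0)$. For $i=1,2$ put
$$\hat g_i=K[-3b\omega]\circ\bigl(g_i^{-1}K[3b\omega]\,g_i\bigr).$$
The map $g_i$ preserves $Q_0$, and $K[3b\omega]$ translates $Q_0$ off the
support of $g_i$. So $\hat g_i=g_i$ on $Q_0$. By (\ref{relations}) we can take
$\hat g_3=\hat g_1\hat g_2\hat g_1^{-1}$. Note that $\hat g_1$ preserves $u$,
and is the identity where $\omega(u)=0$ or $\abs{v}>4b$. Hence it is supported
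in the square $Q_1=[-1/10,1/10]^2$.

Consider the word $L=K[2\iota]\circ(t^{-1}K[\iota]\,t)$. On $Q_1$ its two letters
act as linear maps,
$$(u,v)\longmapsto(-v,u+2v)\longmapsto(-v,u).$$
Therefore, if $W(u,v)=(u,w_u(v))$ is supported in $Q_1$, then $LWL^{-1}$ is
supported in $Q_1$ and is given there by $(u,v)\mapsto(-w_v(-u),v)$. The
reflection $v\mapsto-v$ sends $X_1$ to $-X_1$ and commutes with $g_1$. So
$W=\exp(-\kappa(u)X_1)$ gives (2), and $W=\hat g_1$ gives (3). \qed

\para{3.2.} Given $\ell,\eta>0$, the {\em boxes of size} $(\ell,\eta)$ are
$$B_k=R^k\bigl([-2\ell,2\ell]\times[-\eta,\eta]\bigr),\qquad k\in\Z.$$
We identify $B_k$ with $Q$ by the {\em box coordinates} $u=(x-k\alpha)/\ell$,
$v=y/\eta$. In these coordinates $R:B_k\to B_{k+1}$ is the identity.

\begin{definition}
Let $S=\{\abs{x}\leq a\}$ be a strip. A {\em stage} consists of positive
integers $N,m$, numbers $\ell,\eta\in(0,1]$, diffeomorphisms $\Phi,G$ of $\AAA$,
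and a set of integers $k$ with $0<\abs{k}<m$, called {\em slots}, each labelled
by a type. They must satisfy the following conditions.
\begin{enumerate}
\item[(S1)] $\Phi$ is supported in $\AAA_1$. The map $G$ is horizontal, and
equals $R$ on $\AAA_\eta$ and outside $\AAA_1$.
\item[(S2)] The boxes $B_k$ of size $(\ell,\eta)$ with $\abs{k}\leq m$ are
pairwise disjoint.
\item[(S3)] The positive slots, in increasing order, form $N$ groups of five,
each group containing every type. The same is true of the negative slots.
\item[(S4)] $\ell,\eta\geq\exp(-N^{0.1})$.
\item[(S5)] $\Phi^{-1}$ preserves $y$ on $S$, and
$\Phi^{-1}(S)\cap\AAA_\eta\subset\{\abs{x}\leq b\ell/2\}$.
\end{enumerate}
The {\em map of the stage} is $F=\Phi G\Phi^{-1}$.
\end{definition}

Let $\norm{s}$ be the distance from $s\in\R$ to $\Z$. By (S2) and (S3),
\begin{equation}\label{tower}
\norm{k\alpha}>4\ell\quad(0<k\leq2m),\qquad N\leq m\leq1/\ell .
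\end{equation}
We shall use the standard fact that, if $q<q^+$ are consecutive denominators of
convergents of $\alpha$, then
\begin{equation}\label{cf}
\frac1{2q^+}<\norm{q\alpha}<\frac1{q^+},\qquad
\norm{k\alpha}\geq\norm{q\alpha}\quad(0<k<q^+).
\end{equation}

To obtain an initial stage, take a large denominator $q$. Put
$N=\lfloor q/20\rfloor$, $m=5N+1$, $\ell=1/(10q)$, $\eta=1$, $\Phi=\id$ and
$G=R$. Label all $k$ with $0<\abs{k}<m$ cyclically by the five types. This is a
stage for the strip $S=\{\abs{x}\leq b\ell/2\}$, which we fix from now on. We
may take $N$ as large as we please.

\para{3.3.} By (S3), a word of at most $N$ letters can be {\em written} in the
positive slots: we put the letter that acts $i$-th in the slot of its type in
the $i$-th group. The same can be done in the negative slots.

Suppose that letters $w_k$ have been put in some slots, and let $w_k=\id$ for
the other $k$. Assume that $w_m\cdots w_{-m}=\id$. Let $W$ be equal to $w_k$ on
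$B_k$, and let $\Psi$ be equal to $w_{k-1}\cdots w_{-m}$ on $B_k$, for
$\abs{k}\leq m$. Let both be the identity elsewhere. Checking box by box, we
find
\begin{equation}\label{conj}
G\circ W=\Psi\circ G\circ\Psi^{-1}.
\end{equation}
Thus composing $F$ on the right with $\Phi W\Phi^{-1}$ has the effect of
replacing $\Phi$ by $\Phi\Psi$ and leaving $G$ unchanged.

\section{The inductive step}

Given a stage, we construct a new one, whose data carry a prime. All the
inequalities in this section hold as soon as $N$ exceeds an absolute constant.
The construction has one or four {\em moves}. Each move composes the current map
$\Phi G\Phi^{-1}$ on the right with a perturbation, and replaces the current
$\Phi$ by $\Phi\Psi_i$, with $\Psi_i$ supported in $\AAA_\eta$. The
perturbations are estimated in Section 5.

We call the stage {\em nonresonant} if some denominator $q$ of $\alpha$ lies in
the interval $[\exp(N^{0.2}),\exp(N^{0.8})]$, and {\em resonant} otherwise. Put
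$\eta_1=b\eta$ and
$$\begin{array}{lll}
d=\lceil N^{0.9}\rceil,&\ell_1=1/(10q)&\mbox{in the nonresonant case,}\\[2pt]
d=\lceil N^{0.4}\rceil,&\ell_1=\exp(-N^{0.3})&\mbox{in the resonant case.}
\end{array}$$
In both cases, using (S4),
\begin{equation}\label{scales}
100d\leq N,\qquad b^d\leq b^3\ell_1,\qquad\ell_1\leq b^3\ell .
\end{equation}

\para{4.1. The first move.} A {\em small box} in $B_k$ is a translate of
$[-2\ell_1,2\ell_1]\times[-\eta_1,\eta_1]$ whose centre has box coordinates
$(u_0,0)$ with $\abs{u_0}\leq b/8$. It lies in $Q_0$ and has its own box
coordinates, of size $(\ell_1,\eta_1)$.

The map which reads $g_i$ in the coordinates of a small box reads $g_{i+1}$ in
those of $B_k$. The map which reads $t$ in the former reads
$(u,v)\mapsto(u+sv,v)$ in the latter, where $s=\ell_1/(b\ell)\leq b^2$. On the
small box this shear agrees with $M[\kappa]$ for $\kappa(v)=(s/b)\,v\,\omega(v)$,
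because $X_1=b\,\partial_u$ for $\abs{u}\leq b/2$.

Consequently, for each type $(\gamma,j)$, Lemma \ref{words} provides a word
$$A=\hat g_{j+1}^{\,d}\circ\hat\gamma,\qquad
\hat\gamma\in\{\id,\ \hat g_2,\ \hat g_3,\ M[\kappa]\},$$
which reads $g_j^d\circ\gamma$ on every small box, in the coordinates of that
small box. It has at most $2d+6$ letters.

We choose a list of five types. In the nonresonant case it contains each type
once. In the resonant case it consists of the types of the five letters of
$M[\pm\omega]$, in the order in which they act. Let $A_1,\dots,A_5$ be the
corresponding words.

Write $H^{-d}$ in the negative slots. In the positive slots write successively
$$H^d,\ A_1,\ A_1^{-1},\ \dots,\ A_5,\ A_5^{-1}.$$
There is enough room by (\ref{scales}), and the total product is the identity.
Let $\Psi_1$ be the conjugacy in (\ref{conj}), and put $\Phi_1=\Phi\Psi_1$. The
new map is $\Phi_1G\Phi_1^{-1}$.

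On $B_0$ we have $\Psi_1^{-1}=H^d$, which is horizontal. By (S5), $\Phi_1^{-1}$
preserves $y$ on $S$, and
\begin{equation}\label{thinS}
\Phi_1^{-1}(S)\cap\AAA_\eta\subset B_0,\qquad
\Phi_1^{-1}(S)\cap\AAA_{\eta_1}\subset\{\abs{x}\leq b^d\ell\}.
\end{equation}

Let $k_i$ be the integer following the slot of the last letter of $A_i$. Then
$0<k_1<\dots<k_5<m$, and $\Psi_1=A_i$ on $B_{k_i}$. Let $\xi$ be the generator
of a letter of the $i$-th type of the list, placed in a small box in $B_{k_i}$.
By (\ref{amplify}),
\begin{equation}\label{cheap1}
(\Phi_1)_*\,\xi=\Phi_*(b^d\kappa X_j),
\end{equation}
where $\kappa X_j$ is read in the coordinates of the small box.

\para{4.2. The nonresonant case.} No other move is needed. Put
$$\Phi'=\Phi_1,\quad G'=G,\quad\ell'=\ell_1,\quad\eta'=\eta_1,\quad
m'=\lfloor q/3\rfloor,\quad N'=N^{10}.$$
Conditions (S1) and (S4) are clear. Condition (S2) follows from (\ref{cf}), and
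(S5) from (\ref{scales}) and (\ref{thinS}).

Call an integer $k$ a {\em visit} if $\abs{k}\leq q/4$ and
$\norm{k\alpha}\leq b\ell/8$. Cover $S^1$ by $\lceil8/(b\ell)\rceil$ arcs of
length at most $b\ell/8$. One of them contains at least $b\ell q/40$ of the
points $k\alpha$ with $0\leq k\leq q/4$. Taking differences, we obtain at least
$b\ell q/40-1\geq N'$ positive visits. Their opposites are visits as well.

Select $N'$ visits of each sign. For each selected $k$, declare $k+k_i$ to be a
slot of the $i$-th type, $1\leq i\leq5$. By (\ref{tower}), two visits differ by
more than $2m$, and $q/4+m<m'$. So (S3) holds. The new box $B'_{k+k_i}$ is a
small box in $B_{k_i}$. Hence (\ref{cheap1}) applies to the letters in all the
new slots.

\para{4.3. The resonant case.} Let $p/q$ be the last convergent with
$q<\exp(N^{0.2})$. Put
$$\eps=q\alpha-p,\qquad\lambda=\log(1/\abs{\eps}).$$
By (\ref{cf}) we have $\lambda>N^{0.8}$, and then $q>2m$ by (\ref{tower}). The
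scales are ordered as $\abs{\eps}\ll\ell_1\ll1/q$.

Now $R^q$ moves points so little that $S$ cannot be fitted into a long tower of
disjoint boxes by the previous method. We shall first accelerate the dynamics
near $S$. Then we shall create new slots in the region where it is still slow.

\medskip\noindent{\sc The second move.}
Let $M=M[\pm\omega]$, with the sign of $\eps$. Let $B^1_k\subset B_k$ be the
boxes of size $(\ell_1,\eta_1)$. Put the five letters of $M$ in
$B^1_{k_1},\dots,B^1_{k_5}$, and let $W'$ be the resulting diffeomorphism. We
replace $\Phi_1G\Phi_1^{-1}$ by $\Phi_1GW'\Phi_1^{-1}$. Formula (\ref{cheap1})
applies to these five letters.

For $0<k\leq k_5$, define $\Psi_2$ on $B^1_k$ to be $M^{-1}$ followed by the
letters placed at times less than $k$. Let $\Psi_2=\id$ elsewhere. Checking box
by box, we see that
$$G_2:=\Psi_2^{-1}GW'\Psi_2$$
equals $G\circ M$, where $M$ is placed in $B^1_0$. So the new map is
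$\Phi_2G_2\Phi_2^{-1}$, with $\Phi_2=\Phi_1\Psi_2$ and $G_2$ horizontal. By
(\ref{thinS}), $\Phi_2^{-1}=\Phi_1^{-1}$ on $S$.

Put $\eta_2=b\eta_1$. On $\AAA_{\eta_2}$ we have $G_2(x,y)=(f_0(x),y)$, where
$$f_0=R_\alpha\circ\exp(\hat X),\qquad\hat X(x)=\pm\ell_1X_1(x/\ell_1).$$
Here vector fields on $S^1$ are identified with functions. The function $\hat X$
has the sign of $\eps$, is supported in $\abs{x}\leq b\ell_1$, and equals
$\pm b\ell_1$ for $\abs{x}\leq b\ell_1/2$.

\medskip\noindent{\sc The third move.}
We correct $f_0$ slightly, so that it becomes conjugate to $R_\alpha$. For
$c\in[1/2,1]$ put
$$\delta=c\,\eps,\qquad\alpha_1=\frac{p+\delta}{q},\qquad
\nu(x)=\delta+\sum_{k=0}^{q-1}\hat X(x+k\alpha_1).$$
The points $-k\alpha_1$, $0\leq k<q$, lie within $\abs{\eps}$ of distinct points
of $q^{-1}\Z/\Z$. So the $q$ summands have disjoint supports, of total length
less than $1/2$. The integral $\int_{S^1}\eps/\nu$ is therefore at most $1$ for
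$c=1$ and at least $1$ for $c=1/2$. Fix $c$ for which it equals $1$, and define
circle diffeomorphisms
$$\theta(x)=\int_0^x\frac{\eps}{\nu},\qquad
f_s=R_{\alpha+s(\alpha_1-\alpha-\delta)}\circ\exp(\hat X+s\delta)
\quad(0\leq s\leq1).$$

\begin{lemma}\label{linearize}
The following hold.
\begin{enumerate}
\item $\theta\circ f_1=\theta+\alpha$.
\item $\abs{\theta(x)-x}\leq2/q$ for all $x$.
\item $0<\theta'(x)\leq\abs{\eps}/(b\ell_1)$ for $\abs{x}\leq b\ell_1/2$.
\item Outside the $\ell_1$-neighbourhood of $q^{-1}\Z$, the map $\theta^{-1}$ is
locally affine with slope $c$.
\end{enumerate}
\end{lemma}

\bd Let $J=[-2b\ell_1,2b\ell_1]$. Outside $J$ we have $f_1=R_{\alpha_1}$ and
$$\nu(x+\alpha_1)-\nu(x)=\hat X(x+\delta)-\hat X(x)=0.$$
On $J$ we have $f_1=R_{p-(q-1)\alpha_1}\circ\exp(\hat X+\delta)$. The flow
preserves $\hat X+\delta$, which is $\nu$ near $0$. The rotation carries this
vector field to $\delta+\hat X(x+(q-1)\alpha_1)$, which is $\nu$ near
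$-(q-1)\alpha_1$. Thus $f_1$ preserves the vector field $\nu$, and
$\theta f_1\theta^{-1}$ is a rotation.

The points $f_1^k(0)$ with $0<k<q$ lie outside $J$. Hence
$f_1^q(0)=\exp(\nu)(0)+p$, and $\theta(f_1^q(0))=\eps+p=q\alpha$. This proves
(1).

Each interval $[(i-\frac12)/q,(i+\frac12)/q]$ contains the support of exactly
one summand of $\nu$. So $\eps/\nu$ has the same integral $1/q$ over all these
intervals, which gives (2). Assertion (3) is immediate.

Finally $f_1^k(-k\alpha_1)=0$ for $0\leq k<q$. So
$\theta(-k\alpha_1)=-k\alpha$, which is within $\abs{\eps}$ of $q^{-1}\Z$. Since
$\theta'\leq2$, the supports of the summands are mapped into the
$\ell_1$-neighbourhood of $q^{-1}\Z$. Off these supports $\theta'=1/c$, whence
(4). \qed

\medskip
Fix a smooth function $\rho:\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and
supported in $(-1,1)$. Let $G_3(x,y)=(f_{\rho(y/\eta_2)}(x),y)$ on
$\AAA_{\eta_2}$, and $G_3=G_2$ elsewhere. We replace $\Phi_2G_2\Phi_2^{-1}$ by
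$\Phi_2G_3\Phi_2^{-1}$. Define
$$\Psi_3^{-1}(x,y)=\bigl(x+\rho(y/\eta_2)(\theta(x)-x),\,y\bigr),\qquad
\Phi_3=\Phi_2\Psi_3,\qquad G'=\Psi_3^{-1}G_3\Psi_3 .$$
The new map is $\Phi_3G'\Phi_3^{-1}$. The map $G'$ is horizontal and equals $R$
on $\AAA_{\eta_2/2}$. Also $\Phi_3^{-1}$ preserves $y$ on $S$. By
(\ref{scales}), (\ref{thinS}) and Lemma \ref{linearize} (3),
\begin{equation}\label{thinS2}
\Phi_3^{-1}(S)\cap\AAA_{\eta_2/2}\subset\{\abs{x}\leq b^2\abs{\eps}\}.
\end{equation}

\medskip\noindent{\sc The fourth move.} Put
$$\ell'=\frac{\abs{\eps}}{10},\quad\eta'=\frac{\eta_2}4,\quad
m'=\Bigl\lfloor\frac1{5\abs{\eps}}\Bigr\rfloor,\quad
N'=\lceil\lambda^{20}\rceil,\quad d'=\lceil\lambda^2\rceil,\quad
w=\frac1{200\,qN'}.$$
Conditions (S2) and (S4) hold, the former by (\ref{cf}). We have $N'\geq N^{10}$
and $\log(1/w)\leq2\lambda^{1/4}$. In particular $\abs{\eps}\ll w$.

In each of the intervals $\pm[\frac1{10q},\frac1{6q}]$ choose $5N'$ disjoint
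closed intervals of length $w$, and label them cyclically by the five types.
Fix smooth functions $a_1,a_2:[0,1]\to[0,1]$ such that $a_1$ is supported in
$(0,1)$ and equals $1$ on $[\frac14,\frac34]$, while $a_2$ is supported in
$[\frac13,\frac23]$ and equals $1$ on $[\frac25,\frac35]$. Transfer them
affinely to each chosen interval.

Use the coordinates $(x,v)$, where $v=y/\eta'$. Over an interval of type
$(\gamma,j)$ define $\Psi_4=\Gamma_2\circ\Gamma_1$, where
$$\Gamma_2(x,v)=\bigl(x,\,g_j^{\,d'a_2(x)}(v)\bigr),\qquad
\Gamma_1(x,v)=\begin{cases}
(x,v)&\mbox{if }\gamma=\id,\\
(x,\,g_i^{\,a_1(x)}(v))&\mbox{if }\gamma=g_i,\\
(x+\ell'a_1(x)\,v\rho(v/2),\,v)&\mbox{if }\gamma=t.
\end{cases}$$
These are diffeomorphisms, since $\ell'\ll w$. Extend $\Psi_4$ so that it
commutes with $R_{1/q}$ and is the identity away from the translates of the
chosen intervals. It is supported in $\AAA_{2\eta'}=\AAA_{\eta_2/2}$.

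Put $\Phi'=\Phi_3\Psi_4$. The map of the new stage is $\Phi'G'(\Phi')^{-1}$.
Condition (S1) holds. Condition (S5) follows from (\ref{thinS2}), because
$\Psi_4$ is the identity for $\abs{x}\leq1/(10q)$.

The new box $B'_{iq}$ is centred at $(i\eps,0)$. For each of the $10N'$ chosen
intervals, select $i$ such that $a_2=1$ on $[i\eps-3\ell',i\eps+3\ell']$.
Declare $iq$ to be a slot with the type of that interval. Then
$0<\abs{iq}\leq1/(6\abs{\eps})<m'$, and (S3) holds. On $B'_{iq}$ the map
$\Psi_4$ reads $g_j^{d'}\circ\gamma$ in box coordinates. By (\ref{amplify}), the
generator $\xi$ of a letter in a new slot satisfies
\begin{equation}\label{cheap2}
\Phi'_*\,\xi=(\Phi_3)_*(b^{d'}\kappa X_j).
\end{equation}

Let us also identify the perturbation made in this move. We have
$R=R_{p/q}R_{\eps/q}$, and $\Psi_4$ commutes with $R_{p/q}$. Hence
$$\Psi_4G'\Psi_4^{-1}=G'\circ P,\qquad
P=R_{-\eps/q}\circ\Psi_4R_{\eps/q}\Psi_4^{-1}.$$
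Write $(\Psi_4)_*\partial_x=\partial_x+\zeta$. The vector field
$\zeta_1=(\Gamma_1)_*\partial_x-\partial_x$ is supported where $\Gamma_2$ is the
identity. So over each chosen interval
\begin{equation}\label{zeta}
\zeta=\zeta_1+d'\,a_2'(x)\,E_j .
\end{equation}
Since $\Psi_4R_{\eps/q}\Psi_4^{-1}=\exp((\eps/q)(\partial_x+\zeta))$, the map
$P$ is the time one map of the time dependent vector field
\begin{equation}\label{slow}
\frac{\eps}{q}\,(R_{-s\eps/q})_*\,\zeta\qquad(0\leq s\leq1).
\end{equation}
On the support of this vector field, $\Psi_3$ is locally of the form
$(x,y)\mapsto(cx+{\rm const},y)$, by Lemma \ref{linearize} (4).

\para{4.4.} In both cases we have obtained a stage with
\begin{equation}\label{step}
N'\geq N^{10},\qquad\eta'\leq b\eta,\qquad\Phi'=\Phi\circ\Psi,
\end{equation}
where $\Psi$ is supported in $\AAA_\eta$. The maps $\Psi_1,\dots,\Psi_4$ change
$x$ by at most $4\ell$, $4\ell_1$, $2/q$ and $2\ell'$ respectively. By
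(\ref{tower}) and the inequality $q>2m$, the map $\Psi$ changes $x$ by at most
$10/N$.

\section{Convergence}

Starting from the initial stage, Section 4 produces a sequence of stages. We
index their data by $n\geq0$, and write $F_n=\Phi_nG_n\Phi_n^{-1}$.

\para{5.1.} For a diffeomorphism $\varphi$, consider the linear maps induced by
$\varphi$ and $\varphi^{-1}$ on the $r$-jets of real functions. Let
$\abs{\varphi}_r\geq1$ be the supremum of their operator norms over all points.
This quantity is submultiplicative. For a map assembled from maps of disjoint
boxes, it is the maximum over the boxes. By the chain rule it is bounded by a
polynomial in the derivatives of $\varphi^{\pm1}$ of orders $1$ to $r$, and it
bounds these derivatives up to a constant.

Let $\norm{\xi}_r$ be the $C^r$ norm of a vector field, with the supremum over
time if $\xi$ depends on time. Then
\begin{equation}\label{push}
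\norm{\varphi_*\xi}_r\leq C_r\,\abs{\varphi}_{r+1}^{C_r}\,\norm{\xi}_r ,
\end{equation}
and only the jets of $\varphi$ on the support of $\xi$ matter here. Passing from
box coordinates of size $(\ell,\eta)$ to $(x,y)$ multiplies $\abs{\cdot}_r$ and
$\norm{\cdot}_r$ by at most $C_r(\ell\eta)^{-C_r}$.

From now on, the constants in $O(\cdot)$ may depend on $r$ but not on $n$.

\begin{lemma}\label{size}
For every $r$ we have $\log\abs{\Phi_n}_r=O(N_n^{0.1})$. In a resonant step
starting from a stage with parameter $N$, we have moreover
$\log\abs{\Phi_2}_r=O(N^{0.4})$ and $\log\abs{\Phi_3}_r=O(\lambda)$, where
$\Phi_2,\Phi_3$ denote the intermediate maps of {\bf 4.3}.
\end{lemma}

\bd Consider one step. In box coordinates, $\abs{\cdot}_r$ is bounded on the set
of letters. On each box $\Psi_1$ is a word of $O(d)$ letters. So (S4) gives
$\log\abs{\Psi_1}_r=O(d)$.

In the resonant case $\Psi_2$ is on each box a word of at most ten letters, so
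$\log\abs{\Psi_2}_r=O(N^{0.3})$. Since $\abs{\nu}\geq\abs{\eps}/2$, the
derivatives of $\theta^{\pm1}$, and of $\Psi_3^{\pm1}$, are bounded by powers of
$1/\abs{\eps}$. Thus $\log\abs{\Psi_3}_r=O(\lambda)$. In the coordinates
$(x/w,v)$, the maps $\Gamma_1^{\pm1}$ have bounded derivatives, and $\Gamma_2$
is the $d'$-th iterate of a fixed diffeomorphism. So
$\log\abs{\Psi_4}_r=O(\lambda^2)$.

In both cases the map $\Psi$ of (\ref{step}) satisfies
$\log\abs{\Psi}_r=O((N')^{0.1})$. As $N_{n+1}\geq N_n^{10}$, summing over the
steps gives the first assertion. The other two follow from it and from the
bounds above. \qed

\begin{lemma}\label{small}
The map $F_{n+1}$ is obtained by composing $F_n$ on the right with at most four
time one maps of vector fields supported in $\AAA_1$, possibly time dependent.
For every $r$, these vector fields have $C^r$ norm at most $1/N_{n-1}$ once $n$
is large.
\end{lemma}

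\bd We use (\ref{push}) and Lemma \ref{size} throughout, and we treat the four
moves in turn.

The perturbation in the first move is $\Phi_nW\Phi_n^{-1}$. It is the time one
map of a sum of vector fields $(\Phi_n)_*\xi$ with disjoint supports, where
$\xi$ is the generator of a letter in a slot of stage $n$. These slots were
created in the preceding step. Use the notation of that step, so that
$N=N_{n-1}$. If it was nonresonant, (\ref{cheap1}) gives
$$\log\norm{(\Phi_n)_*\xi}_r\leq-d+O(N^{0.8}),\qquad d\geq N^{0.9}.$$
If it was resonant, (\ref{cheap2}) gives
$$\log\norm{(\Phi_n)_*\xi}_r\leq-\lambda^2+O(\lambda),\qquad\lambda>N^{0.8}.$$
Both bounds are less than $-\log N$ for large $n$.

The other three moves occur in a resonant step from stage $n$. We now use the
notation of that step, so that $N=N_n$. In the second move there are five vector
fields with disjoint supports. By (\ref{cheap1}), the logarithm of their $C^r$
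norm is at most $-N^{0.4}+O(N^{0.3})$.

The perturbation in the third move is $\Phi_2G_2^{-1}G_3\Phi_2^{-1}$. The map
$G_2^{-1}G_3$ is the end of the isotopy
$$(x,y)\longmapsto\bigl(f_0^{-1}f_{s\rho(y/\eta_2)}(x),\,y\bigr)
\qquad(0\leq s\leq1).$$
In the coordinate $x/\ell_1$, the map $\exp(\hat X+s\delta)$ is
$\exp(\pm X_1+s\delta/\ell_1)$, a fixed smooth family in the small parameter
$s\delta/\ell_1$. Also $\abs{\delta}$ and $\abs{\alpha_1-\alpha}$ are at most
$\abs{\eps}$. So the vector field generating the isotopy has $C^r$ norm at most
$C_r\abs{\eps}(\ell_1\eta_2)^{-C_r}$. After pushing it forward by $\Phi_2$, the
logarithm of the norm is at most $-\lambda+O(N^{0.4})$.

The perturbation in the fourth move is $\Phi_3P\Phi_3^{-1}$. By (\ref{zeta}),
$\norm{\zeta}_r\leq C_r\,d'(w\eta')^{-C_r}$. So the logarithm of the $C^r$ norm
of (\ref{slow}) is at most $-\lambda+O(\lambda^{1/4})$. On its support,
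$\Phi_3$ is $\Phi_2$ composed with a locally affine map of slope
$c\in[1/2,1]$. Pushing forward by $\Phi_3$ therefore adds only $O(N^{0.4})$ to
this logarithm. Since $\lambda>N^{0.8}$, the last three bounds are all less than
$-\log N$ for large $n$. \qed

\para{5.2.} We can now prove Theorem \ref{core}. The vector fields of Lemma
\ref{small} have summable $C^r$ norms for every $r$. Hence $F_n$ converges in
the $C^\infty$ topology to a diffeomorphism $F$, equal to $R$ outside $\AAA_1$.

Write $\Phi_n^{-1}=(\Theta_n,Y_n)$. By {\bf 4.4},
$$\abs{\tilde\Theta_{n+1}-\tilde\Theta_n}\leq10/N_n,\qquad
\abs{Y_{n+1}-Y_n}\leq2\eta_n .$$
So $(\Theta_n,Y_n)$ converges uniformly to a continuous map $(\Theta,Y)$, and
(1) holds.

The compact annuli $\Sigma_n=\Phi_n(\AAA_{\eta_n})$ decrease, and
$(\Theta,Y)=\Phi_n^{-1}$ outside $\Sigma_n$. It follows that
$\bigcap_n\Sigma_n=\{Y=0\}=\Sigma$, and that $(\Theta,Y)$ is a $C^\infty$
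diffeomorphism from $\AAA\setminus\Sigma$ onto $\{y\neq0\}$. As $G_n$ is
horizontal, $Y_n\circ F_n=Y_n$. In the limit $Y\circ F=Y$, which proves (2).

Since $G_n=R$ on $\AAA_{\eta_n}$, we have
$\tilde\Theta_n\circ\tilde F_n=\tilde\Theta_n+\alpha$ over $\Sigma_n$, and in
particular over $\Sigma$. Passing to the limit gives (3).

Finally, (S5) says that $Y_n=y$ on $S$ and that $\abs{\Theta_n}\leq\ell_n$ on
$S\cap\Sigma_n$. Since $\ell_n\to0$, we obtain (4). This completes the proof of
Theorem \ref{core}, and hence of Theorem \ref{main}. \qed

\end{document}
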